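# Adaptive Primal Weights in Restarted PDHG: Divergence under Strict Complementarity and a Convergent Safeguard

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent GPU solvers for linear and conic programming run a restarted primal-dual hybrid gradient (PDHG) method and rebalance the primal and dual stepsizes at every restart. Their local linear convergence theory keeps this balance fixed. We show that the theory does not extend to the adaptive method. With its published default parameters, restarted reflected-Halpern PDHG diverges exponentially on a linear program with two variables, one equation, and a unique, strictly complementary solution. Divergence occurs from the origin and from points arbitrarily close to the solution, and it persists on an open set of data and starting points. When restarts are tested periodically, divergent trajectories exist for every proportional gain in $(0,1]$. We then give a safeguard that needs no additional matrix-vector products and permits infinitely many arbitrary weight changes within a prescribed interval. The safeguarded method drives the KKT residual to zero on every conic quadratic program that has a KKT point. It converges linearly on polyhedral problems, and locally linearly under strict complementarity on products of nonnegative, second-order, and positive-semidefinite cones.

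## 1 Introduction

We study first-order methods for the conic quadratic program

$$
\min_{x}\ \tfrac12\langle x,Qx\rangle+\langle c,x\rangle\quad\text{s.t.}\quad Ax=b,\quad x\in K, \tag{1}
$$

where $Q\succeq0$, $A\neq0$, and $K$ is a closed convex cone in a Euclidean space. Restarted PDHG is attractive for large instances of (1) because it factors no matrices.

The method has a primal and a dual stepsize. Stability constrains their product. Their ratio, controlled by the *primal weight* $\omega$, is free and strongly affects the iteration count. Following PDLP [1], solvers reset $\omega$ at each restart from the distances that the primal and dual variables have just traveled. The linear-programming solver cuPDLPx [14] combines such an update with reflected-Halpern iterations and adaptive restarts. Li, Huang, Liu, Ge, and Ye [12] adopt this design for (1).

The convergence theory concerns a simpler method. Li et al. prove local linear convergence under strict complementarity for averaged epochs of fixed length and fixed weight. Ding, Lu, and Yang [6] treat a wider class of cones and a restarted Halpern scheme, again for a fixed operator. This leaves a basic question: **does the adaptive method converge, at least near a strictly complementary solution?**

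The answer is no. The method, as specified in [12], diverges on

$$
\min\ x_2\quad\text{s.t.}\quad 5x_1+x_2=1,\qquad x_1\in\mathbb R,\quad x_2\ge0. \tag{2}
$$

Our contributions are the following.

- **Divergence with the default parameters.** Started at the origin, the method increases the infeasibility in (2) by a factor of at least $1.5$ every twelve iterations, although every epoch after the first reduces the monitored residual by more than 70%. The failure persists under perturbations of the data and the starting point (Theorem 3.1). It also shows that a strictly complementary solution can be an unstable point of the method (Corollary 3.2).

- **Divergence for every gain.** If restarts are tested periodically, then damping the weight update does not restore a guarantee, however strong the damping (Theorem 3.3).

- **Convergence with a safeguard.** It suffices to keep the weight in an interval and to change it only when the residual has halved since the previous update. For any rule that proposes the weights, we prove convergence of the KKT residual, an $O(1/k)$ rate when the KKT set is bounded, and linear convergence under a local error bound (Theorem 4.1).

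All statements concern the algorithms of Sections 2 and 4 in exact arithmetic. Software packages may contain further numerical guards, and we make no claim about a particular code.

### 1.1 Related literature

**Restarted primal-dual methods.** For fixed stepsizes, linear convergence on linear programs is known for averaged restarts [2] and Halpern restarts [16]. Reflected-Halpern methods are studied more generally in [15]. Local linear convergence under strict complementarity was proved for semidefinite programs in [9, 10] and for broader conic problems in [6, 12]. Sublinear trajectories [9] and slow regions [11] are also known, but the iterates in those examples still converge.

**Adaptive stepsizes.** The standard guarantees for varying stepsizes or metrics require the changes to be summable [5, 7, 8]. The primal-weight update does not enforce this. To our knowledge, neither a convergence proof nor a counterexample was available for it. Our negative results are similar in spirit to the counterexample for multi-block ADMM [4].

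**Safeguards.** Accepting a heuristic step only after a certified decrease of the residual is an established idea in the acceleration of fixed-point iterations [19, 20]. Section 4 applies that idea to changes of the metric.

### 1.2 Notation

For $z=(x,y)$, define the KKT operator and the KKT residual by

$$
\mathcal F(z)=\bigl(Qx+c-A^*y+N_K(x),\ Ax-b\bigr),\qquad \operatorname{res}(z)=\operatorname{dist}(0,\mathcal F(z)).
$$

The operator $\mathcal F$ is maximal monotone, and we assume that $Z^\star=\mathcal F^{-1}(0)$ is nonempty. Norms without a subscript are Euclidean. For a product of nonnegative, second-order, and positive-semidefinite cones, a KKT point is *strictly complementary* if $x+s\in\operatorname{int}K$, where $s=Qx+c-A^*y$.

## 2 Restarted PDHG with an Adaptive Primal Weight

Set $\eta=0.998/\|A\|$. A weight $\omega>0$ determines the stepsizes $\tau=\eta/\omega$ and $\sigma=\eta\omega$. The PDHG operator $\mathcal T_\omega(x,y)=(x^+,y^+)$ of [3] is

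$$
\begin{aligned}
x^+&=\arg\min_{x'\in K}\Bigl\{\tfrac12\langle x',Qx'\rangle+\langle c-A^*y,x'\rangle+\tfrac1{2\tau}\|x'-x\|^2\Bigr\},\\
y^+&=y+\sigma\bigl(b-A(2x^+-x)\bigr).
\end{aligned}
$$

Let $P_\omega\succ0$ be the matrix of the norm

$$
\|(x,y)\|_\omega^2=\omega\|x\|^2+\omega^{-1}\|y\|^2+2\eta\langle Ax,y\rangle .
$$

The optimality condition of the primal step gives

$$
\mathcal T_\omega=(I+\eta P_\omega^{-1}\mathcal F)^{-1}. \tag{3}
$$

Hence $\mathcal T_\omega$ is firmly nonexpansive in $\|\cdot\|_\omega$, and its fixed-point set is $Z^\star$.

Algorithm 1 restates the method of [12, Sections 4.2.1 and 4.2.5]. We add one parameter, the test interval $L$, to cover implementations that check for restarts only periodically. The method as described in [12] has $L=1$.

> **Algorithm 1: restarted reflected-Halpern PDHG with an adaptive weight**
>
> **Input:** $z^{0,0}$ and $\omega_0>0$. Set $I_{-1}=e_{-1}=0$.
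>
> For $n=0,1,2,\ldots$:
>
> 1. For $k=0,1,2,\ldots$:
>    - Compute the *candidate* $w^{n,k+1}=\mathcal T_{\omega_n}z^{n,k}$ and the residual $E_{n,k}=\|z^{n,k}-w^{n,k+1}\|_{\omega_n}$. Stop if $E_{n,k}=0$.
>    - Let $S$ be the number of PDHG evaluations made so far, over all epochs. If $L$ divides $k+1$, go to Step 2 when one of these tests holds:
>      - (R1) $E_{n,k}\le\beta_{\rm suf}E_{n,0}$;
>      - (R2) $E_{n,k}\le\beta_{\rm nec}E_{n,0}$ and $E_{n,k}>E_{n,k-1}$;
>      - (R3) $k\ge\beta_{\rm art}S$.
>    - Set the *state* $z^{n,k+1}=\frac{k+1}{k+2}\bigl(2w^{n,k+1}-z^{n,k}\bigr)+\frac1{k+2}z^{n,0}$.
> 2. Set $N_n=k+1$, $S_n=S$, and $z^{n+1,0}=w^{n,N_n}$.
> 3. With $(\Delta x,\Delta y)=z^{n+1,0}-z^{n,0}$, set
> $$e_n=\log\frac{\|\Delta y\|}{\omega_n\|\Delta x\|},\qquad I_n=\beta_II_{n-1}+e_n,$$
> $$\log\omega_{n+1}=\log\omega_n+K_Pe_n+K_II_n+K_D(e_n-e_{n-1}).$$

Throughout, $0<\beta_{\rm suf}\le\beta_{\rm nec}<1$ and $0<\beta_{\rm art}<1$. The *default parameters* are $L=1$ and the values in [12]:

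$$
(\beta_{\rm suf},\beta_{\rm nec},\beta_{\rm art})=(0.2,\,0.8,\,0.36),\qquad(\beta_I,K_P,K_I,K_D)=(0.3,\,0.99,\,0.01,\,0).
$$

For these values, Step 3 becomes

$$
\omega_{n+1}=\omega_n\exp(e_n+0.003\,I_{n-1}). \tag{4}
$$

Step 3 is undefined when $\Delta x$ or $\Delta y$ vanishes. This never happens in our counterexamples.

### 2.1 Epochs on one coordinate pair

In both counterexamples, $Q=0$, and only one primal coordinate $x_i$ and one dual coordinate $y_j$ move. No bound on $x_i$ is active. Put

$$
u=x_i-x_i^\star,\qquad v=(y_j-y_j^\star)/\omega,\qquad a=\eta A_{ji}=\sin\vartheta\in(0,1).
$$

The PDHG update then acts on $(u,v)$ through the matrix

$$
T=\begin{pmatrix}1&a\\-a&1-2a^2\end{pmatrix},
$$

and the squared norm is $\omega(u^2+v^2+2auv)$. We call this recursion the *linear model*.

**Lemma 2.1 (one epoch of the linear model).** Let $\mu_N=\sin(N\vartheta)/(N\sin\vartheta)$. Then $E_{n,k}=|\mu_{k+1}|E_{n,0}$, and the $N$th candidate is obtained from the starting vector $(u,v)$ by applying

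$$
M_N=\mu_N\begin{pmatrix}\cos((N-1)\vartheta)&\sin(N\vartheta)\\-\sin(N\vartheta)&\cos((N+1)\vartheta)\end{pmatrix}.
$$

The proof is in Appendix A. The residual ratios do not depend on the starting vector, so the restart times are known in advance. At a restart, $e_n=\log|\Delta v/\Delta u|$, and the weight update divides $v$ by $\omega_{n+1}/\omega_n$.

## 3 Divergence under Strict Complementarity

### 3.1 The default parameters

Problem (2) has the unique KKT point $x^\star=(1/5,0)$, $y^\star=0$, with slack $s^\star=(0,1)$.

**Theorem 3.1 (exponential divergence).** Apply Algorithm 1 with the default parameters to (2), starting from

$$
x^{0,0}=(1/5+u_0,\ 0),\qquad y^{0,0}=0,\qquad 0<\omega_0|u_0|\le1 .
$$

The origin with $\omega_0=1$ is one such start. Then:

1. Every epoch $n\ge1$ has three evaluations and ends by (R2), with $E_{n,2}<0.28\,E_{n,0}$.
2. We have $y^{n,0}\to y^\star$ and $\omega_n\to0$.
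3. For every odd $n$,
$$|Ax^{n+4,0}-b|\ge1.5\,|Ax^{n,0}-b|>0 .$$
The primal infeasibility tends to infinity along the entire sequence of candidates.

Conclusions 1–3 remain true for all $(A,b,c,z^{0,0},\omega_0)$ in a neighborhood of any of these configurations.

The proof, in Appendix B.1, exhibits an invariant region for a two-epoch return map. From the origin with $\omega_0=1$, the infeasibilities at $n=1,3,5,7$ are approximately $0.0423$, $0.0435$, $0.186$, and $0.212$.

The cause is a cancellation. In every even epoch after the first, the dual variable ends close to where it began, although it is not close to $y^\star$ on that scale. Step 3 responds by dividing the weight by more than $25$. The next epoch therefore has a much larger primal stepsize, and it converts the remaining dual error into a large primal error. The restart tests do not detect this, because each compares residuals in the norm of a single epoch.

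Adding the bound $x_1\ge0$ puts (2) in standard form without changing its solution. The resulting problem satisfies the strict-complementarity hypothesis of [12].

**Corollary 3.2 (failure of local stability).** Consider (2) with $K=\mathbb R_+^2$. For every $\omega_0>0$, there are starting points arbitrarily close to the solution from which Algorithm 1, with the default parameters, produces a candidate at distance at least $1/5$ from the solution.

**Rescaling.** The example is not an artifact of poor scaling. The problem

$$
\min\ x_{26}\quad\text{s.t.}\quad x_1+\cdots+x_{26}=1,\qquad x_{26}\ge0
$$

reduces to (2) through the coordinate $(x_1+\cdots+x_{25})/5$. Ruiz and Pock-Chambolle rescaling only multiply its all-ones constraint matrix by a scalar. Scalar normalizations of $A$, $b$, and $c$ leave the number $a$ unchanged. The divergence proof therefore applies to the rescaled problem whenever $\omega_0|u_0|$ is small enough.

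### 3.2 Other gains and periodic tests

A natural response is to damp the update. The smoothing rule of [1], for example, corresponds to $K_P=1/2$ and $K_I=K_D=0$.

**Theorem 3.3 (divergence for every proportional gain).** Let $K_P=\theta\in(0,1]$ and $K_I=K_D=0$. Let the restart thresholds be arbitrary, and suppose $L\ge\max\{8,2/\beta_{\rm suf}\}$. There is $\rho\in(0,1)$ such that the following holds for the problem

$$
\min\ 0\quad\text{s.t.}\quad \rho x_1=\rho,\quad x_2=1,\quad x\in\mathbb R_+^2 . \tag{5}
$$

For every $\omega_0>0$, there are starting points arbitrarily close to its unique, strictly complementary KKT point for which every epoch of Algorithm 1 satisfies (R1) at its first test, and

$$
\|y^{n+2,0}\|\ge2\|y^{n,0}\|>0\qquad\text{for all }n\ge0 .
$$

With the default thresholds, this covers every $L\ge10$. The proof is in Appendix B.2. Unlike Theorem 3.1, this result does not assert an open set of divergent starting points.

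## 4 A Safeguarded Weight Update

The weights tend to zero in Theorem 3.1 and to infinity in Theorem 3.3, which suggests confining them to an interval. For general proposals, that restriction is insufficient.

To see this, take the linear model of Theorem 3.1, whose epoch matrix is $M_3=\left(\begin{smallmatrix}p&r\\-r&-q\end{smallmatrix}\right)$ with the values in (8) below. Let the weight alternate between two values of ratio $G$. The two-epoch matrix has trace $p^2+q^2-r^2(G+G^{-1})$ and determinant $(r^2-pq)^2$. For $G=25$, the trace is below $-1.16$ and the determinant is below $10^{-4}$, so one eigenvalue is less than $-1$.

We therefore also require progress between weight changes. Write $\varepsilon_n=E_{n,N_n-1}$ for the last residual of epoch $n$.

> **Algorithm 2: safeguarded weight update**
>
> Fix $0<\omega_-\le\omega_0\le\omega_+<\infty$ and initialize the *record* $\bar\varepsilon=E_{0,0}$. Run Algorithm 1 with Step 3 replaced as follows.
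>
> - If $\varepsilon_n\le\bar\varepsilon/2$, set $\bar\varepsilon=\varepsilon_n$ and choose any $\omega_{n+1}\in[\omega_-,\omega_+]$.
> - Otherwise, set $\omega_{n+1}=\omega_n$.

The proposal can be the output of the original Step 3, projected onto the interval. The safeguard stores one number and leaves the restart tests unchanged.

We say that the *error bound holds at* $\bar z\in Z^\star$ if, for some constant $C$,

$$
\operatorname{dist}(z,Z^\star)\le C\operatorname{res}(z)\qquad\text{for all }z\text{ near }\bar z. \tag{6}
$$

**Theorem 4.1 (convergence for arbitrary proposals).** Run Algorithm 2 on (1), with any $L\ge1$ and any admissible choices of the weights. Unless it stops at a KKT point, the following statements hold.

1. We have $\operatorname{res}(z^{n,0})\to0$.
2. If $Z^\star$ is bounded, then $\operatorname{dist}(z^{n,0},Z^\star)\to0$ and $\operatorname{res}(z^{n+1,0})=O(1/S_n)$.
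3. Suppose (6) holds at $\bar z$. There are $\delta,C>0$ and $\varrho\in(0,1)$, independent of the choices of weights, such that $\|z^{0,0}-\bar z\|\le\delta$ implies
$$\|z^{n+1,0}-z^\infty\|\le C\varrho^{S_n}\operatorname{dist}(z^{0,0},Z^\star)$$
for some $z^\infty\in Z^\star$. From an arbitrary start, if $\bar z$ is a cluster point of the restart points, then they converge to $\bar z$ R-linearly in $S_n$.
4. If $K$ is polyhedral, the restart points converge to a KKT point R-linearly in $S_n$, from every start.

These rates count PDHG evaluations, and the algorithm does not need the constant in (6).

**Corollary 4.2 (local linear convergence under strict complementarity).** Let $K$ be a finite product of nonnegative, second-order, and positive-semidefinite cones. Then part 3 of Theorem 4.1 applies at every strictly complementary KKT point.

Both proofs are in Appendix C.

## 5 Conclusion

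Strict complementarity does not guarantee convergence, or even local stability, of restarted PDHG with the movement-based primal weight. The published default method diverges on an open set of two-variable linear programs. Bounding the weight and tying its updates to residual records restores local linear convergence, while keeping reflection, adaptive restarts, and infinitely many weight changes.

We have not determined whether bounds alone suffice for the specific update in Step 3. Extending Theorem 4.1 to inexact proximal steps also remains to be done.

## References

[1] D. Applegate, M. Díaz, O. Hinder, H. Lu, M. Lubin, B. O'Donoghue, and W. Schudy. Practical large-scale linear programming using primal-dual hybrid gradient. *NeurIPS*, 2021.

[2] D. Applegate, O. Hinder, H. Lu, and M. Lubin. Faster first-order primal-dual methods for linear programming using restarts and sharpness. *Math. Program.*, 201, 2023.

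[3] A. Chambolle and T. Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. *J. Math. Imaging Vis.*, 40, 2011.

[4] C. Chen, B. He, Y. Ye, and X. Yuan. The direct extension of ADMM for multi-block convex minimization problems is not necessarily convergent. *Math. Program.*, 155, 2016.

[5] P. L. Combettes and B. C. Vũ. Variable metric forward-backward splitting with applications to monotone inclusions in duality. *Optimization*, 63, 2014.

[6] L. Ding, H. Lu, and J. Yang. On the local linear convergence of operator splitting methods for conic programming. arXiv:2608.16054, 2026.

[7] T. Goldstein, M. Li, and X. Yuan. Adaptive primal-dual splitting methods for statistical learning and image processing. *NIPS*, 2015.

[8] B. He, H. Yang, and S. Wang. Alternating direction method with self-adaptive penalty parameters for monotone variational inequalities. *J. Optim. Theory Appl.*, 106, 2000.

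[9] X. Jiang. Local linear convergence of the primal-dual hybrid gradient algorithm for semidefinite programming. arXiv:2607.08035, 2026.

[10] S. Kang, X. Jiang, and H. Yang. Local linear convergence of the alternating direction method of multipliers for semidefinite programming under strict complementarity. arXiv preprint, 2025.

[11] S. Kang and H. Yang. Afterimage slow regions in first-order methods for linear conic programming. arXiv:2609.09449, 2026.

[12] H. Li, Y. Huang, H. Liu, D. Ge, and Y. Ye. GPU-accelerated conic quadratic programming with local linear convergence under strict complementarity. arXiv preprint, August 2026.

[13] F. Lieder. On the convergence rate of the Halpern-iteration. *Optim. Lett.*, 15, 2021.

[14] H. Lu, Z. Peng, and J. Yang. cuPDLPx: A further enhanced GPU-based first-order solver for linear programming. arXiv preprint, 2025.

[15] B. Liu, J. Cao, W. Yin, and Z. Wen. Restarted reflected Halpern acceleration for augmented primal-dual methods. arXiv:2606.16552, 2026.

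[16] H. Lu and J. Yang. Restarted Halpern PDHG for linear programming. arXiv preprint, 2024.

[17] S. M. Robinson. Some continuity properties of polyhedral multifunctions. *Math. Program. Study*, 14, 1981.

[18] R. T. Rockafellar and R. J-B Wets. *Variational Analysis*. Springer, 1998.

[19] A. Themelis and P. Patrinos. SuperMann: A superlinearly convergent algorithm for finding fixed points of nonexpansive operators. *IEEE Trans. Automat. Control*, 64, 2019.

[20] J. Zhang, B. O'Donoghue, and S. Boyd. Globally convergent type-I Anderson acceleration for nonsmooth fixed-point iterations. *SIAM J. Optim.*, 30, 2020.

## Appendix A. Proof in Section 2

**Proof of Lemma 2.1.** Define

$$
J=\frac1{\cos\vartheta}\begin{pmatrix}a&1\\-1&-a\end{pmatrix}.
$$

Direct multiplication shows that $J^2=-I$ and that $\left(\begin{smallmatrix}1&a\\a&1\end{smallmatrix}\right)J$ is skew-symmetric. Thus $e^{\varphi J}=(\cos\varphi)I+(\sin\varphi)J$ preserves $u^2+v^2+2auv$. Moreover,

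$$
T=(\cos\vartheta)\,e^{\vartheta J},\qquad R:=2T-I=e^{2\vartheta J}.
$$

Write $z^k$ for the $k$th state in the coordinates $(u,v)$. The Halpern recursion reads $(k+2)z^{k+1}=(k+1)Rz^k+z^0$, so

$$
z^k=\frac1{k+1}\sum_{j=0}^kR^jz^0=\mu_{k+1}e^{k\vartheta J}z^0. \tag{7}
$$

Since $I-T$ commutes with $J$, the residual is multiplied by $|\mu_{k+1}|$. The $N$th candidate is $Tz^{N-1}=\mu_N(\cos\vartheta)e^{N\vartheta J}z^0=M_Nz^0$. ∎

## Appendix B. Proofs in Section 3

### B.1 Proof of Theorem 3.1 and Corollary 3.2

We first analyze the linear model for the pair $(x_1,y)$. We then check that $x_2$ stays at zero, so that the model is exact.

For (2), $a=4.99/\sqrt{26}$. Set

$$
\gamma=1-a^2=\frac{1.0999}{26},\qquad m=\frac{1-4\gamma}{3}.
$$

Then $\mu_2=\sqrt\gamma=0.2056\ldots$ and $\mu_3=-m=-0.2769\ldots$. Lemma 2.1 gives

$$
M_2=\gamma\begin{pmatrix}1&2a\\-2a&1-4a^2\end{pmatrix},\qquad M_3=\begin{pmatrix}p&r\\-r&-q\end{pmatrix},
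$$

where, to six decimals,

$$
p=m(1-2\gamma)=0.253498,\qquad r=3am^2=0.225149,\qquad q=m(1-8\gamma+8\gamma^2)=0.187172. \tag{8}
$$

We also use $r^2-pq=m^2\gamma\in(0,0.0033)$.

**Restart times.** No test holds at $k=0$. At $k=1$, the residual ratio is $\sqrt\gamma\in(0.2,1)$, so (R1) and (R2) fail. In epoch $0$, test (R3) holds at $k=1$ because $S=2$. In later epochs it fails at $k=1$ because $S\ge4$. At $k=2$, the ratio is $m\in(\sqrt\gamma,0.28)$, so (R2) holds. Thus $N_0=2$ and $N_n=3$ for all $n\ge1$.

Let $(u_n,v_n)$ denote the starting vector of epoch $n$, normalized by $\omega_n$.

**The first epoch.** It maps $u_0(1,0)$ to $\gamma u_0(1,-2a)$. The movement is $-u_0(a^2,2a\gamma)$, so $e_0=I_0=\log(2\gamma/a)$. After the update (4),

$$
(u_1,v_1)=u_0(\gamma,-a^2).
$$

This is a multiple of $(-\alpha,1)$, with

$$
\alpha=\gamma/a^2=0.04417\ldots,\qquad I_0-\log\alpha=\log(2a)=0.671\ldots. \tag{9}
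$$

**Lemma B.1 (invariant region).** Let $n$ be odd. Suppose $(u_n,v_n)$ is a nonzero multiple of $(-\alpha,1)$, put $h=I_{n-1}-\log\alpha$, and assume

$$
(\alpha,h)\in\mathcal R:=[0.008,\,0.045]\times[-0.3,\,0.7].
$$

Then $(u_{n+1},v_{n+1})$ is a nonzero multiple of $(1,-\xi)$ with $0.1635<\xi<0.1845$. Furthermore, $(u_{n+2},v_{n+2})$ is a nonzero multiple of $(-\alpha',1)$, and with $h'=I_{n+1}-\log\alpha'$,

$$
(\alpha',h')\in(0.0086,\,0.0443)\times(-0.14,\,0.2)\subset\operatorname{int}\mathcal R .
$$

If $\alpha\ge0.03$, then $\alpha'<0.025$.

*Proof.* We have $M_3(-\alpha,1)=(r-p\alpha,\,-(q-r\alpha))$. Hence $e_n=\log\lambda_1(\alpha)$, and (4) gives

$$
\xi=f(\alpha)\,\alpha^{-0.003}e^{-0.003h},
$$

where

$$
\lambda_1(\alpha)=\frac{1+q-r\alpha}{r+(1-p)\alpha},\qquad f(\alpha)=\frac{q-r\alpha}{(r-p\alpha)\lambda_1(\alpha)}.
$$

The function $\lambda_1$ is decreasing. On $[0.008,0.045]$, the logarithmic derivative of $f(\alpha)\alpha^{-0.003}$ is

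$$
-\frac{r^2-pq}{(q-r\alpha)(r-p\alpha)}+\frac r{1+q-r\alpha}+\frac{1-p}{r+(1-p)\alpha}-\frac{0.003}{\alpha}\ \ge\ -0.09+0+2.8-0.375>0 .
$$

It therefore suffices to evaluate at endpoints. The entries in the tables below are rounded to the digits shown.

| $\alpha$ | $\log\alpha$ | $\lambda_1(\alpha)$ | $f(\alpha)$ |
|---|---|---|---|
| 0.008 | −4.8283 | 5.1288 | 0.16199 |
| 0.030 | −3.5066 | 4.7685 | 0.17392 |
| 0.045 | −3.1011 | 4.5491 | 0.18208 |

These values give

$$
0.1635<0.1619\,e^{0.003(4.82-0.7)}\le\xi\le0.1821\,e^{0.003(3.11+0.3)}<0.1845 .
$$

If $\alpha\ge0.03$, then $\xi\ge0.1739\,e^{0.003(3.5-0.7)}>0.175$. Also $I_{n-1}\in(-5.13,-2.4)$ and $e_n\in(1.51,1.64)$, so

$$
I_n=0.3I_{n-1}+e_n\in(-0.1,\,1).
$$

Next, $M_3(1,-\xi)=(p-r\xi,\,-(r-q\xi))$. Define

$$
\lambda_2(\xi)=\frac{r-(1+q)\xi}{1-p+r\xi},\qquad \kappa(\xi)=\frac{p-r\xi}{r-q\xi}.
$$

Both functions are positive and decreasing on $[0.1635,0.1845]$; for $\kappa$, this uses $pq<r^2$. We obtain

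$$
e_{n+1}=\log\lambda_2(\xi),\qquad \alpha'=\kappa(\xi)\lambda_2(\xi)e^{0.003I_n},\qquad h'=0.297\,I_n-\log\kappa(\xi).
$$

| $\xi$ | $\lambda_2(\xi)$ | $\kappa(\xi)$ | $\kappa(\xi)\lambda_2(\xi)$ |
|---|---|---|---|
| 0.1635 | 0.03963 | 1.1138 | 0.04414 |
| 0.1750 | 0.02213 | 1.1128 | 0.02463 |
| 0.1845 | 0.00776 | 1.1120 | 0.00863 |

Together with $-0.1<I_n<1$, these values give all the stated bounds on $\alpha'$ and $h'$. ∎

By (9) and induction, Lemma B.1 applies at every odd $n$.

**Primal growth.** Weight updates do not change $u$. For odd $n$,

$$
\frac{|u_{n+2}|}{|u_n|}=\frac{(r-p\alpha)(p-r\xi)}{\alpha}>\frac{0.0452}{\alpha}.
$$

By Lemma B.1, at least one of $\alpha,\alpha'$ is below $0.03$, and both are at most $0.045$. Therefore

$$
\frac{|u_{n+4}|}{|u_n|}>\frac{0.0452^2}{0.03\cdot0.045}>1.5 .
$$

The three candidates of an epoch have first coordinates $u+av$, $\gamma(u+2av)$, and $pu+rv$. At $(u,v)=(-\alpha,1)$, each exceeds $|u|$. At $(u,v)=(1,-\xi)$, each exceeds $|u|/40$. Thus $|u|$ tends to infinity along all candidates.

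**Dual decay.** Write $y_n=\omega_nv_n$ for the dual error at the start of epoch $n$. For odd $n$,

$$
|y_{n+1}|=(q-r\alpha)|y_n|<0.186\,|y_n|,\qquad |y_{n+2}|=\frac{r-q\xi}{\xi}|y_{n+1}|<1.2\,|y_{n+1}| .
$$

Hence $y_n\to0$. Since $I_{n-1}+I_n<0$, we also have $\omega_{n+2}/\omega_n<\lambda_1\lambda_2<0.21$, and so $\omega_n\to0$.

**Exactness of the model.** At a state with $x_2=0$, the next candidate has $x_2^+=\max\{0,-\tau(1-y)\}$. It suffices to show that $|y|<1$ at every state of the linear model.

In epoch $0$, the two states have $|y|=0$ and $|y|=a\omega_0|u_0|<1$. In later epochs, the states arise from the matrices $I$, $T$, and $-mR$, whose second rows have entries of absolute value at most one. Consequently, $|y^{n,k}|\le\omega_n(|u_n|+|v_n|)$. For odd $n$, this bound is at most $1.045|y_n|$ in epoch $n$. In epoch $n+1$, it is at most $(1+1/\xi)|y_{n+1}|<1.4|y_n|$.

The values $|y_n|$ decrease along odd $n$, and $|y_1|=2a\gamma\omega_0|u_0|<0.083$. Hence $|y^{n,k}|<0.12$ for all $n\ge1$. By induction on the evaluations, Algorithm 1 coincides with the linear model. Since $Ax-b=5u$, conclusions 1–3 follow.

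**Perturbations.** For data near those of (2), write $A=(A_1,A_2)$. The solution is $x^\star=(b/A_1,0)$, $y^\star=c_1/A_1$, and the linear model has parameter $a=\eta A_1$.

The first epoch still has two evaluations, by (R3). Both of its candidates have $x_2=0$, because $c_2-A_2y>0$ and the initial value of $x_2$ is close to zero. The quantities $(u_1,v_1,\omega_1,I_0)$ depend continuously on the data and the start, so $(\alpha,h)$ again lies in $\operatorname{int}\mathcal R$.

The return map is continuous in $(a,\alpha,h)$ and sends the compact set $\mathcal R$ into its interior. This property persists for nearby $a$. So do the strict inequalities for the restart tests, the growth and decay factors, and the reduced cost $c_2-A_2y$. This proves Theorem 3.1. ∎

**Proof of Corollary 3.2.** Use the start of Theorem 3.1 with $u_0\ne0$ arbitrarily small. The runs with and without the bound $x_1\ge0$ agree until that bound alters a candidate. An altered candidate has $x_1=0$ and is at distance at least $1/5$ from the solution. If no candidate is altered, the run diverges by Theorem 3.1. ∎

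### B.2 Proof of Theorem 3.3

The KKT point of (5) is $x^\star=(1,1)$, $y^\star=0$. Start with $(x_2,y_2)=(1,0)$, so that this pair never moves. The pair $(x_1,y_1)$ follows the linear model with $a=0.998\rho=\sin\vartheta$, as long as the bound on $x_1$ is inactive.

Since $L\ge8$, the interval $[\pi/6,5\pi/12]$ contains an interval $\Theta=(j\pi/L,(j+1)\pi/L)$ with $j$ an integer. For $\vartheta\in\Theta$, we have $\rho\in(0,1)$ and $|\mu_L|\le2/L\le\beta_{\rm suf}$. Every epoch therefore satisfies (R1) at its first test. Write

$$
M_L=\begin{pmatrix}p&r\\-r&t\end{pmatrix}.
$$

On $\Theta$, Lemma 2.1 gives $r>0$, $\max\{|p|,r,|t|\}\le1/4$, and $t=p-2ar$.

An epoch that starts from $u(1,w)$ multiplies the weight by

$$
\lambda(w)=\left|\frac{(t-1)w-r}{p-1+rw}\right|^{\theta}.
$$

The next normalized vector is $u\bigl(p+rw,\ (tw-r)/\lambda(w)\bigr)$.

**A slope of period two.** For $\delta>0$, define

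$$
w_1=\frac{1-p+\delta}{r},\qquad w_0=\frac{tw_1-r}{(1+\delta)\lambda(w_1)} .
$$

Then $p+rw_1=1+\delta$, so an epoch sends the slope $w_1$ to the slope $w_0$. As $\delta\downarrow0$,

$$
\lambda(w_1)=\Bigl(\frac{(1-t)w_1+r}{\delta}\Bigr)^{\theta}\to\infty\qquad\text{and}\qquad w_0\to0,
$$

uniformly on compact subsets of $\Theta$.

For small $\delta$, an epoch sends $w_0$ to $w_1$ precisely when

$$
H_\delta(\vartheta):=tw_0-r-w_1\lambda(w_0)(p+rw_0)=0 .
$$

On compact subsets of $\Theta$, the function $H_\delta$ is continuous for small $\delta$ and converges uniformly to

$$
H_0=-r-p\Bigl(\frac{1-p}{r}\Bigr)^{1-\theta}.
$$

We have $p/r=\cos\vartheta\cot(L\vartheta)+\sin\vartheta$. This tends to $+\infty$ at the left end of $\Theta$ and to $-\infty$ at the right end. Since $(1-p)/r\ge1$, it follows that $H_0<0$ near the left end and $H_0>0$ near the right end. By the intermediate value theorem, for every small $\delta$ the function $H_\delta$ has a zero in one fixed compact subinterval of $\Theta$.

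**Growth along this orbit.** At such a zero, two epochs multiply $(u,v)$ by $\nu$ and multiply the weight by $\Lambda$, where

$$
\nu=(1+\delta)(p+rw_0),\qquad \Lambda=\lambda(w_0)\lambda(w_1).
$$

The identity $p+rw_0=(tw_0-r)/(w_1\lambda(w_0))$ shows that $\nu$ is negative and bounded away from zero as $\delta\downarrow0$. For small $\delta$, we also have $|\nu|\le1/2$ and $p<0$. Then $t<0$, and so $w_0\ne0$. Since $\Lambda\to\infty$, we can fix $\delta$ with $|\nu|\Lambda\ge2$.

Start from a small nonzero multiple of $(1,w_0)$. The normalized vectors tend to zero. By (7), all states and candidates have $|u|<1$ when the multiple is small enough, so the bound on $x_1$ is never active. The dual variable $y_1=\omega v$ is nonzero at every restart and is multiplied by $\nu\Lambda$ every two epochs. ∎

## Appendix C. Proofs in Section 4

Constants in this appendix may depend on the data, the restart parameters, and $\omega_\pm$, but not on the choices of weights. The norms $\|\cdot\|_\omega$, for $\omega\in[\omega_-,\omega_+]$, are uniformly equivalent to the Euclidean norm.

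Put $r_\omega(z)=\|z-\mathcal T_\omega z\|_\omega$. By (3),

$$
\eta^{-1}P_\omega(z-\mathcal T_\omega z)\in\mathcal F(\mathcal T_\omega z),\qquad z=\mathcal T_\omega(z+\eta P_\omega^{-1}g)\quad\text{for }g\in\mathcal F(z).
$$

The first relation gives $\operatorname{res}(\mathcal T_\omega z)\le Cr_\omega(z)$. The second, with nonexpansiveness, gives $r_\omega(z)\le C\operatorname{res}(z)$. Hence there is $C_1\ge1$ such that, for all admissible $\omega$ and $\omega'$,

$$
r_{\omega'}(\mathcal T_\omega z)\le C_1r_\omega(z),\qquad r_\omega(\mathcal T_\omega z)\le r_\omega(z). \tag{10}
$$

Let $d_n$ be the distance from $z^{n,0}$ to $Z^\star$ in the norm $\|\cdot\|_{\omega_n}$. Call epoch $n$ *decaying* if $\varepsilon_n\le\beta_{\rm nec}E_{n,0}$.

**Lemma C.1 (one epoch).** Every epoch is finite. In the norm $\|\cdot\|_{\omega_n}$, none of its states or candidates is farther from any KKT point than $z^{n,0}$ is. Moreover,

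$$
E_{n,k}\le\min\Bigl\{E_{n,0},\ \frac{d_n}{k+1}\Bigr\},\qquad N_n\le\frac{C_2d_n}{E_{n,0}},\qquad C_2:=\frac{L+1}{\beta_{\rm suf}} .
$$

If the epoch is not decaying, then $\beta_{\rm art}S_n\le N_n\le d_n/\varepsilon_n$.

*Proof.* Drop the index $n$, use the epoch norm, and let $R=2\mathcal T_\omega-I$. This map is nonexpansive and fixes $Z^\star$, so the distance assertion follows by induction.

The bound $E_k\le d/(k+1)$ is Lieder's theorem [13]. It states that Halpern iteration with weights $1/(k+2)$ satisfies $\|z^k-Rz^k\|\le2\|z^0-z^\star\|/(k+1)$ for every fixed point $z^\star$.

Next, $z^{k+1}-z^0=\frac{k+1}{k+2}(Rz^k-z^0)$. Induction gives $\|z^k-z^0\|\le kE_0$ and $\|Rz^k-z^0\|\le(k+2)E_0$. We have $\|z^1-z^0\|=E_0$, and the identity

$$
z^{k+1}-z^k=\frac k{k+1}(Rz^k-Rz^{k-1})+\frac{Rz^k-z^0}{(k+1)(k+2)}
$$

then gives $\|z^{k+1}-z^k\|\le E_0$ for all $k$. Since $Rz^k-z^k=(z^{k+1}-z^k)+(Rz^k-z^0)/(k+2)$, we conclude that $E_k\le E_0$.

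Because $E_k\to0$, test (R1) eventually holds. If $N>L$, it failed at the preceding test, so $\beta_{\rm suf}E_0<d/(N-L)$. Together with $E_0\le d$, this bounds $N$ as stated. A non-decaying epoch must end by (R3), which gives the last assertion. ∎

### C.1 Proof of Theorem 4.1

Group the epochs into *stages*. Stage $j$ consists of the epochs that begin with the $j$th record $\bar\varepsilon_j$, where $\bar\varepsilon_0=E_{0,0}$. The weight is constant within a stage. The last residual of stage $j$ becomes the next record, and $\bar\varepsilon_{j+1}\le\bar\varepsilon_j/2$.

Within a stage, (10) and Lemma C.1 give $E_{n+1,0}\le\varepsilon_n\le E_{n,0}$. At the start of stage $j$, the residual is at most $C_1\bar\varepsilon_j$. Therefore

$$
E_{n,k}\le C_1\bar\varepsilon_j\quad\text{throughout stage }j,\qquad \varepsilon_n\le C_1\varepsilon_l\quad\text{for }l\le n. \tag{11}
$$

**Part 1.** Suppose some stage were infinite. Along it, both $d_n$ and $\varepsilon_n$ are nonincreasing. If infinitely many of its epochs are non-decaying, then $\varepsilon_n\le d_n/(\beta_{\rm art}S_n)\to0$ along those epochs. Otherwise, $\varepsilon_n$ eventually decreases geometrically. In either case the record is updated, a contradiction.

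Thus every stage is finite and $\bar\varepsilon_j\to0$. By (11), $\operatorname{res}(z^{n+1,0})\le C\varepsilon_n\to0$.

**Part 2.** A maximal monotone operator is locally bounded at a point where its value is nonempty and bounded [18, Corollary 12.38]. Apply this to $\mathcal F^{-1}$ at $0$. By part 1, the restart points are bounded. Their cluster points lie in $Z^\star$ because the graph of $\mathcal F$ is closed. Hence $d_n\to0$; put $D=\sup_nd_n$.

Fix an epoch $n$ in stage $j$, and let $l\le n$ be the last non-decaying epoch. If there is none, set $l=-1$ and $S_{-1}=0$. By Lemma C.1 and (11),

$$
S_l\le\frac{C_1D}{\beta_{\rm art}\varepsilon_n},\qquad S_n-S_l\le C_2D\sum_{i=l+1}^n\frac1{\varepsilon_i}.
$$

Split the sum by stages. Within each part, $\varepsilon_{i+1}\le\beta_{\rm nec}\varepsilon_i$. The last residual in each part is either $\varepsilon_n$ or one of $\bar\varepsilon_1,\ldots,\bar\varepsilon_j$. Since the records at least halve,

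$$
\sum_{i=l+1}^n\frac1{\varepsilon_i}\le\frac1{1-\beta_{\rm nec}}\Bigl(\frac1{\varepsilon_n}+\frac2{\bar\varepsilon_j}\Bigr)\le\frac{1+2C_1}{(1-\beta_{\rm nec})\,\varepsilon_n}.
$$

Thus $S_n\varepsilon_n$ is bounded, which proves the rate.

**Part 3.** The operators $\mathcal T_\omega$ fix $\bar z$ and are uniformly Lipschitz. We may therefore apply (6) at $\mathcal T_\omega z$ whenever $z$ is close enough to $\bar z$. This gives $\delta_1,C_3>0$ such that

$$
d_n\le C_3E_{n,0}\qquad\text{whenever }\|z^{n,0}-\bar z\|\le\delta_1. \tag{12}
$$

We first show that the restart points remain in this ball. Suppose $z^{l,0}$ lies in the ball and belongs to stage $j$. By Lemma C.1, all later restart points of that stage, and the first one of stage $j+1$, lie within $2d_l\le2C_3C_1\bar\varepsilon_j$ of $z^{l,0}$ in the stage norm. These bounds are geometrically summable over the stages.

Consequently, there is $C_4$ with the following property. If

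$$
\|z^{l,0}-\bar z\|\le\delta_1/2\qquad\text{and}\qquad C_4\bar\varepsilon_j\le\delta_1/2, \tag{13}
$$

then induction over the stages keeps all subsequent restart points in the ball. They converge to a point $z^\infty$, which lies in $Z^\star$ by part 1, and

$$
\|z^{n,0}-z^\infty\|\le C_4\bar\varepsilon_{j(n)}\qquad(n\ge l), \tag{14}
$$

where $j(n)$ is the stage of epoch $n$.

We next count evaluations. By (12) and Lemma C.1, every epoch $n\ge l$ has length at most $\bar N=C_2C_3$. Such an epoch can be non-decaying only if $S_n\le\bar N/\beta_{\rm art}$, so there are at most $\bar N/\beta_{\rm art}$ non-decaying ones. By (11), a stage contains at most

$$
\bigl\lceil\log(2C_1)/\log(1/\beta_{\rm nec})\bigr\rceil
$$

decaying epochs, because that many reduce the residual to half the record. Hence, for some constants $c_0,C>0$,

$$
j(n+1)-j(l)\ge c_0(S_n-S_{l-1})-C\qquad(n\ge l).
$$

Since the records at least halve, (14) gives R-linear convergence in $S_n$.

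For a start close to $\bar z$, condition (13) holds with $l=j=0$, because $\bar\varepsilon_0\le d_0\le C\operatorname{dist}(z^{0,0},Z^\star)$. This gives the stated local estimate. If $\bar z$ is a cluster point, then (13) holds for some large $l$ by part 1, and necessarily $z^\infty=\bar z$.

**Part 4.** If $K$ is polyhedral, the graph of $\mathcal F^{-1}$ is a finite union of polyhedra. By Robinson's theorem [17], there are $C,\delta>0$ such that $\operatorname{dist}(z,Z^\star)\le C\|g\|$ whenever $g\in\mathcal F(z)$ and $\|g\|\le\delta$. With part 1, this gives $d_n\le C_3E_{n,0}$ for all large $n$, wherever the iterates lie. The displacement and counting arguments of part 3 then apply. ∎

### C.2 Proof of Corollary 4.2

It suffices to verify (6). Let $\mathcal L(x,y)=\frac12\langle x,Qx\rangle+\langle c,x\rangle+\langle y,b-Ax\rangle$, and define the smoothed gap

$$
G(z;z^\star)=\sup_{\hat x\in K,\ \hat y}\Bigl\{\mathcal L(x,\hat y)-\mathcal L(\hat x,y)-\tfrac12\|\hat z-z^\star\|^2\Bigr\}.
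$$

Li et al. [12, Section 3.3] prove the following for the stated cones. If all KKT points near $\bar z$ are strictly complementary, then there is $c_1>0$ such that

$$
G(z;z^\star)\ge c_1\operatorname{dist}^2(z,Z^\star)
$$

for all $z$ near $\bar z$ with $x\in K$ and all $z^\star\in Z^\star$ near $\bar z$. Their hypothesis holds whenever $\bar z$ is strictly complementary, since $x+s\in\operatorname{int}K$ is an open condition.

Take $z$ near $\bar z$ and $g\in\mathcal F(z)$. Let $z^\star$ be the projection of $z$ onto $Z^\star$, and put $d=\|z-z^\star\|$. Convexity gives $\mathcal L(x,\hat y)-\mathcal L(\hat x,y)\le\langle g,z-\hat z\rangle$. Therefore

$$
c_1d^2\le G(z;z^\star)\le\|g\|\,d+\tfrac12\|g\|^2 .
$$

It follows that $d\le C\|g\|$, which is (6). ∎
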